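\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{result}{Result}
\numberwithin{equation}{section}
\def\d{\mathrm{d}}
\def\cD{\mathcal{D}}
\def\cN{\mathcal{N}}
\def\cC{\mathcal{C}}
\def\cO{\mathcal{O}}

\title{Noncommutative scalar field in a curved background:\\
which twists admit an effective commutative description}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A noncommutative charged scalar field on a black hole background is known to be dual, at first order in the deformation parameter, to a commutative field in an effective metric when the twist is built from Killing vectors. It has been argued that other twists have no such dual. We show that, once local field redefinitions are taken into account, the duality holds at first order for every semi-Killing twist, and we give the effective metric explicitly. It holds to all orders if, in addition, the twist does not act on the gauge potential. For generic backgrounds with given commuting symmetries we prove that these two conditions are also necessary, at first and at second order respectively, even if the redefinition contains arbitrarily many derivatives. We obtain the same classification for all constant noncommutativity matrices on subextremal Kerr--Newman black holes. There the second order statement concerns stationary and axisymmetric redefinitions.
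\end{abstract}

\tableofcontents

\section{Introduction}

A perturbed black hole relaxes by emitting waves, and this process is now accessible to observation \cite{ligo}. Test fields on black hole backgrounds are therefore a natural place to look for traces of a modified structure of spacetime. One such modification, suggested by combining gravity with the uncertainty principle \cite{dfr}, is noncommutativity. A noncommutative (NC) field theory on a curved manifold can be defined by a Drinfeld twist, with gauge fields included through the Seiberg--Witten (SW) map \cite{sw}.

Dimitrijevi\'c \'Ciri\'c, Konjik and Samsarov \cite{dks18,dks} studied a charged scalar field on a Reissner--Nordstr\"om-like background, with the angular twist built from the Killing vectors $\partial_t$ and $\partial_\varphi$. At first order in the deformation parameter, their field equation is that of a commutative field in an effective metric. For a semi-Killing twist, in which only one of the two vector fields is Killing, they found an equation of third order. They concluded that the duality is restricted to Killing twists. Related work on the angular twist covers spinors \cite{spinor}, the second order \cite{ncrn} and vector fields \cite{bezanic}. Semi-Killing twists are known to preserve classical solutions of the Einstein equations \cite{solutions}. They give wave operators with higher derivatives \cite{su}, and their $\star$-products have been evaluated to all orders as Bopp shifts in the study of gravitational perturbations \cite{herceg}. The idea that a NC $U(1)$ field acts as a metric goes back to Rivelles \cite{rivelles}.

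The order of a differential equation is not invariant under field redefinitions, and the SW map is itself such a redefinition. In this paper we ask when the NC equation can be brought to second order by some local redefinition. We find three cases.
\begin{enumerate}
\item If the twist is semi-Killing and does not act on the gauge potential, the duality holds to all orders.
\item If the twist is semi-Killing and acts on the gauge potential, the duality holds at first order and fails at second order.
\item If the twist is not semi-Killing, the duality fails at first order.
\end{enumerate}
The positive statements hold for every background. The negative ones are proved for generic backgrounds and for Kerr--Newman black holes, in the precise forms given in Results 2 and 3. In particular, the restriction to Killing twists found in \cite{dks} does not survive field redefinitions. To our knowledge, no necessary and sufficient condition for the duality was known.

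In the next section we introduce the model and define the duality. In the third section we treat semi-Killing twists and find the effective metric. The fourth section reduces the existence of a dual description to equations for symmetric tensors. We analyse these equations for generic backgrounds in the fifth section and for the Kerr--Newman background in the sixth. The last section contains comments on the scope of the results.

\section{Noncommutative scalar field}

Spacetime has dimension $n\geq3$ and signature $(+,-,\dots,-)$. We consider an abelian twist generated by commuting, pointwise independent vector fields, and choose coordinates in which they are coordinate vector fields. The twist and the $\star$-product are then
\begin{equation}
\mathcal F=e^{-\frac i2\theta^{\mu\nu}\partial_\mu\otimes\partial_\nu},\qquad
f\star h=fh+\frac i2\theta^{\mu\nu}\partial_\mu f\,\partial_\nu h+\cO(a^2),\qquad
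\theta^{\mu\nu}=a\,\tau^{\mu\nu}.
\end{equation}
Here $\tau^{\mu\nu}$ is a constant real antisymmetric matrix of any rank. All quantities are formal power series in the deformation parameter $a$.

We split the coordinates as $x^\mu=(x^\alpha,x^i)$. The metric depends only on the $x^i$, so the $\partial_\alpha$ are Killing vectors. The gauge potential $A_\mu$, which includes the charge of the field, depends only on a subset $x^I$ of the $x^i$. For a neutral field this subset is empty. Two conditions on the twist will appear:
\begin{align}
\theta^{ij}&=0 &&\text{for all } i,j, \label{C1}\\
\theta^{\mu I}&=0 &&\text{for all } \mu, I. \label{C2}
\end{align}
Condition \eqref{C1} says that each term in the exponent of $\mathcal F$ contains at least one Killing vector $\partial_\alpha$. We call such a twist semi-Killing. Condition \eqref{C2} says that the twist does not act on the gauge potential. A Killing twist has $\theta^{\mu i}=0$ and satisfies both.

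\subsection{Action and equation of motion}

Let $\rho=\sqrt{|g|}$ and $G^{\mu\nu}=\rho\,g^{\mu\nu}$. The action of \cite{dks} is
\begin{equation}\label{action}
\mathcal S=\int\d^nx\,\Big(G^{\mu\nu}\star(D_\mu\hat\phi)^+\star D_\nu\hat\phi-\mu^2\rho\star\hat\phi^+\star\hat\phi\Big),\qquad
D_\mu\hat\phi=\partial_\mu\hat\phi-i\hat A_\mu\star\hat\phi .
\end{equation}
We have written $G^{\mu\nu}$ in place of $\rho\star g^{\mu\nu}$. The two agree when \eqref{C1} holds. Otherwise they differ at order $a$ by a term with two derivatives of $\hat\phi$, which affects none of our statements.

With $p_\mu=-i\partial_\mu$, left and right $\star$-multiplications are the Bopp shifts
\begin{equation}\label{bopp}
L_f\phi=f\star\phi=f\big(x^\mu-\tfrac12\theta^{\mu\nu}p_\nu\big)\phi,\qquad
R_f\phi=\phi\star f=f\big(x^\mu+\tfrac12\theta^{\mu\nu}p_\nu\big)\phi .
\end{equation}
They are defined by Taylor expansion, with all $p_\nu$ placed on the right. By cyclicity of the integral, the equation of motion is $\hat P\hat\phi=0$, where
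\begin{equation}\label{P}
\hat P=D_\mu R_{G^{\mu\nu}}D_\nu+\mu^2R_\rho,\qquad D_\mu=\partial_\mu-iL_{\hat A_\mu}.
\end{equation}
Note that the gauge field acts from the left and the metric acts from the right.

\subsection{Seiberg--Witten map and duality}

The SW map gives
\begin{equation}\label{SW}
\hat A_\mu=A_\mu-\tfrac12\theta^{\rho\sigma}A_\rho\big(\partial_\sigma A_\mu+F_{\sigma\mu}\big)+\cO(a^2).
\end{equation}
About the higher orders we use only that they are real polynomials in $A_\mu$ and its derivatives, so that $\hat A_\mu$ depends only on the $x^I$. The map for the scalar field has the form $\hat\phi=U\phi$, where $U=1+\cO(a)$ is a series of differential operators. It replaces $\hat P$ by $U^\dagger\hat PU$.

This suggests the following definition. Let $\cD$ be the algebra of differential operators with smooth complex coefficients on an open set, and let $\cD_2$ consist of those of order at most two. We say that \emph{the duality holds to order $N$} on this set if there are series
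\begin{equation}
U=1+aU_1+a^2U_2+\dots,\qquad V=1+aV_1+a^2V_2+\dots,\qquad U_k,V_k\in\cD,
\end{equation}
such that the coefficients of $a^0,\dots,a^N$ in $V\hat PU$ belong to $\cD_2$. The second order terms of $V\hat PU$ then define the effective metric up to a conformal factor.

No bound is placed on the orders of $U_k$ and $V_k$. The definition includes the SW map for $\hat\phi$ with all its ambiguities, as well as formal changes of coordinates. Such a wide class of maps makes our negative results stronger. In the positive results $U$ will be formally unitary and $V=U^{-1}$, so the two actions are equal. The equivalence $P\sim VPU$ is familiar from the coupling of a scalar to conformal higher spin fields \cite{segal}.

\section{Effective metric from a semi-Killing twist}

In this section we assume \eqref{C1}.

\subsection{Exact form of the equation of motion}

For a function $f$ of the $x^i$, the shifts \eqref{bopp} become
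\begin{equation}
L_f=f\big(x^i+\tfrac12\theta^{\alpha i}p_\alpha\big),\qquad R_f=f\big(x^i-\tfrac12\theta^{\alpha i}p_\alpha\big).
\end{equation}
There is no ordering ambiguity, because $p_\alpha$ commutes with $x^i$. Consider the formally unitary operator
\begin{equation}\label{W}
W=\exp\big(\tfrac i2\theta^{\alpha i}p_\alpha p_i\big).
\end{equation}
It commutes with all $\partial_\mu$. From $[\tfrac i2\theta^{\alpha i}p_\alpha p_i,f]=\tfrac12\theta^{\alpha i}(\partial_if)\,p_\alpha$ we get $WfW^{-1}=f(x^i+\tfrac12\theta^{\alpha i}p_\alpha)$. Thus $W$ cancels the shift in $R_f$ and doubles the shift in $L_f$. To all orders in $a$,
\begin{equation}\label{exact}
W\hat PW^{-1}=\mathsf D_\mu\,G^{\mu\nu}\,\mathsf D_\nu+\mu^2\rho,\qquad
\mathsf D_\mu=\partial_\mu-i\hat A_\mu\big(x^i+\theta^{\alpha i}p_\alpha\big).
\end{equation}
The metric now appears undeformed. The third order term found in \cite{dks} is the first term of the shift in $R_{G^{\mu\nu}}$, and it has been removed together with all the higher ones.

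If \eqref{C2} also holds, the shift in $\hat A_\mu$ is absent. Then \eqref{exact} is exactly the commutative Klein--Gordon operator with metric $g$ and potential $\hat A$. For Killing twists $W=1$, in agreement with the known fact that they do not deform the free wave operator \cite{schenkel}. The failure of the duality at second order reported for the angular twist in \cite{ncrn} refers to a narrower notion, in which the SW variables are kept fixed.

\subsection{First order effective metric}

Without \eqref{C2} we have $\mathsf D_\mu=\partial_\mu-i\hat A_\mu-\theta^{\alpha i}(\partial_iA_\mu)\partial_\alpha+\cO(a^2)$. This is still a first order operator. To make it gauge covariant we conjugate with $W'=\exp(\xi^\alpha\partial_\alpha+i\chi)$, where
\begin{equation}
\xi^\alpha=-\theta^{\alpha i}A_i-\tfrac12\theta^{\alpha\beta}A_\beta,\qquad \chi=\tfrac12\theta^{\alpha i}A_\alpha A_i .
\end{equation}
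The operator $W'$ is formally unitary and commutes with $G^{\mu\nu}$ and $\rho$. At first order it adds $-(\partial_\mu\xi^\alpha)\partial_\alpha-i\partial_\mu\chi$ to $\mathsf D_\mu$. Define
\begin{equation}\label{E}
E_\mu{}^\alpha=\theta^{\alpha i}F_{\mu i}+\tfrac12\theta^{\alpha\beta}F_{\mu\beta},\qquad E_\mu{}^i=0 .
\end{equation}
Then $E_\mu{}^\alpha=-\theta^{\alpha i}\partial_iA_\mu-\partial_\mu\xi^\alpha$, and \eqref{SW} gives $\hat A_\mu+\partial_\mu\chi=A_\mu+E_\mu{}^\alpha A_\alpha+\cO(a^2)$. Therefore
\begin{equation}
W'\,\mathsf D_\mu W'^{-1}=(\delta_\mu^\nu+E_\mu{}^\nu)(\partial_\nu-iA_\nu)+\cO(a^2).
\end{equation}
Since $\partial_\nu E_\mu{}^\nu=0$, the factor $\delta+E$ can be moved through the derivative. Up to $\cO(a^2)$, the operator \eqref{exact} becomes
\begin{equation}
(\partial_\mu-iA_\mu)\,G'^{\mu\nu}\,(\partial_\nu-iA_\nu)+\mu^2\rho,\qquad
G'^{\mu\nu}=G^{\mu\nu}+G^{\mu\lambda}E_\lambda{}^\nu+G^{\nu\lambda}E_\lambda{}^\mu .
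\end{equation}
We write $G'^{\mu\nu}=\sqrt{|g'|}\,g'^{\mu\nu}$ and $\mu^2\rho=\mu'^2\sqrt{|g'|}$. Using $\det G'=(1+2E_\nu{}^\nu)\det G$ and $E_\nu{}^\nu=\theta^{\alpha i}F_{\alpha i}$, we find
\begin{equation}\label{eff}
g'^{\mu\nu}=\Omega\big(g^{\mu\nu}+g^{\mu\lambda}E_\lambda{}^\nu+g^{\nu\lambda}E_\lambda{}^\mu\big),\qquad
\mu'^2=\Omega\mu^2,\qquad \Omega=1-\frac{2\,\theta^{\alpha i}F_{\alpha i}}{n-2}.
\end{equation}
We have obtained the following.

\begin{result}
For every background and every semi-Killing twist, $\hat P$ is unitarily equivalent at first order to the commutative Klein--Gordon operator with the potential $A$ and with the metric and mass \eqref{eff}. If \eqref{C2} also holds, $\hat P$ is unitarily equivalent to all orders to the commutative operator with metric $g$, mass $\mu$ and potential $\hat A$.
\end{result}

As an example, take the Reissner--Nordstr\"om-like background
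\[
\d s^2=f\d t^2-\frac{\d r^2}{f}-r^2\big(\d\vartheta^2+\sin^2\vartheta\,\d\varphi^2\big),\qquad A=A_0\,\d t,
\]
with arbitrary $f(r)$ and $A_0(r)$. Condition \eqref{C1} is $\theta^{r\vartheta}=0$, and the other five components are free. To first order, \eqref{eff} gives
\begin{multline}\label{RNeff}
\d s'^2=(1-\theta^{tr}A_0')\Big[(1+2\theta^{tr}A_0')f\,\d t^2-\frac{\d r^2}{f}-r^2\d\vartheta^2\\
-r^2\sin^2\vartheta\,\big(\d\varphi+\theta^{\varphi r}A_0'\,\d t+\tfrac12\theta^{t\varphi}A_0'\,\d r\big)^2\Big],
\end{multline}
where $A_0'=\partial_rA_0$. For $\theta^{t\varphi}=a$ alone we recover $g'_{r\varphi}=\frac a2r^2F_{0r}\sin^2\vartheta$, the result of \cite{dks}. The twist $\theta^{tr}=a$, which was excluded there, multiplies the surface gravity of a horizon $r_+$ by $1+aA_0'(r_+)$. The twist $\theta^{\varphi r}=a$ makes the horizon of the effective metric rotate with angular velocity $-aA_0'(r_+)$.

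\section{Obstructions to the duality}

From now on $p_\mu$ also denotes the momentum in a symbol. A symbol is a homogeneous polynomial in $p$ with smooth coefficients. Let $H=g^{\mu\nu}p_\mu p_\nu$, or a positive multiple of it, and write
\begin{equation}
\dot S=\{H,S\}=\frac{\partial H}{\partial p_\mu}\,\partial_\mu S-\partial_\mu H\,\frac{\partial S}{\partial p_\mu}.
\end{equation}
The sign $\equiv$ means equality modulo $H$. The solutions of $\dot S\equiv0$ are the conformal Killing tensors. Since $n\geq3$, $H$ is irreducible, and $S\equiv0$ if and only if $S$ vanishes on the null cone.

Two cubic symbols will be important. By \eqref{bopp}, the term of order $a$ in $\hat P$ is a third order operator, with principal symbol proportional modulo $H$ to
\begin{equation}\label{T1}
T_1=\tfrac12\tau^{\mu\nu}p_\nu\,\partial_\mu H .
\end{equation}
For a semi-Killing twist, the term of order $a$ in \eqref{exact} belongs to $\cD_2$. The term of order $a^2$ has order at most three, with cubic symbol proportional to
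\begin{equation}\label{T2}
T_2=\tfrac12\frac{\partial H}{\partial p_\nu}\,u^iu^j\partial_i\partial_jA_\nu,\qquad u^i=\tau^{\alpha i}p_\alpha .
\end{equation}

\subsection{Reduction to principal symbols}\label{s:red}

Let $P=P_0+aP_1+a^2P_2+\dots$ denote $\hat P$ or \eqref{exact}, possibly divided by a positive function, and set
\begin{equation}
\cN=P_0\cD+\cD P_0+\cD_2 .
\end{equation}
The duality holds to first order exactly when $P_1\in\cN$.

Choose a coordinate $x^*$ with $g^{**}\neq0$. Every operator is uniquely a sum of an element of $\cD P_0$ and a \emph{reduced} operator, which is at most linear in $\partial_*$. Symbols are reduced modulo $H$ in the same way. An operator $B$ lies in $\cN$ if and only if, for some reduced $U$, the reduced form of $B-[P_0,U]$ lies in $\cD_2$. Let $U^{(j)}$ and $B^{(j)}$ be the parts of degree $j$ in the symbols of $U$ and of the reduced $B$, and let $m$ be the order of $U$. The terms of degree $j+1\geq3$ give the triangular system
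\begin{equation}\label{tri}
\{H,U^{(j)}\}\equiv c_0\,B^{(j+1)}+\mathcal L_j\big(U^{(j+1)},\dots,U^{(m)}\big),\qquad j\geq2 .
\end{equation}
Here $H$ is the principal symbol of $-P_0$ and $c_0\neq0$ is a constant. The $\mathcal L_j$ are linear differential expressions. Their coefficients are polynomials in $1/g^{**}$, the coefficients of $P_0$ and their derivatives.

Suppose that $\cC$ is an algebra of operators commuting with $P_0$, and that every conformal Killing tensor is, modulo $H$, the principal symbol of an element of $\cC$. We then call $\cC$ \emph{complete}. This has two consequences.

First, let $B\in\cN$ have order at most three. If $m\geq3$, then \eqref{tri} says that $U^{(m)}$ is a conformal Killing tensor. Subtracting from $U$ an element of $\cC+\cD P_0$ lowers its order and changes $[P_0,U]$ only by an element of $\cD P_0$. Repeating this we reach $m\leq2$. Hence
\begin{equation}\label{test1}
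B\in\cN\quad\Longrightarrow\quad B^{(3)}\equiv\dot S\ \text{ for some quadratic symbol } S .
\end{equation}

Second, let $P_1\in\cD_2$ and let the duality hold to second order. Then $P_0U_1+V_1P_0\in\cD_2$. The same subtraction now works down to order one, and gives
\[
U_1=C+BP_0+Z,\qquad V_1=-C-P_0B-Z+z .
\]
Here $C\in\cC$, $B\in\cD$, $Z$ has order at most one and $z$ is a function. The identity $P(1+aBP)=(1+aPB)P$ allows us to remove $B$. Conjugation by $e^{aZ}$ and multiplication by $e^{-az}$ preserve the order of each coefficient of $VPU$, so they can be used to remove $Z$ and $z$. Finally we absorb $C$ by replacing $P$ with
\[
e^{-aC}Pe^{aC}=P_0+aP_1+a^2\big(P_2+[P_1,C]\big)+\cO(a^3).
\]
After these steps $U_1=V_1=0$, and the terms of order $a^2$ give
\begin{equation}\label{test2}
P_2+[P_1,C]\in\cN\quad\text{for some } C\in\cC .
\end{equation}
These arguments remain valid if all operators and symbols are required to commute with some of the $\partial_\alpha$.

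\subsection{Finite type and analytic continuation}\label{s:fin}

We use the following known fact \cite{eastwood}. In flat space of dimension $n\geq3$, the trace-free conformal Killing tensors of rank $m$ are polynomials in $x$ of degree at most $2m$. For polynomial solutions this is independent of the signature and holds over $\mathbb C$. In our notation it reads:
\begin{itemize}
\item[(F)] If $g^{\mu\nu}$ is constant and nondegenerate, $S$ is a reduced symbol of degree $m$ which is a homogeneous polynomial of degree $k>2m$ in $x$, and $g^{\mu\nu}p_\mu\partial_\nu S\equiv0$, then $S=0$.
\end{itemize}

Now let $S$ be a reduced solution of $\dot S\equiv T$ for a curved metric. Differentiate the reduced equation $2m$ times. By (F), the derivatives of $S$ of order $2m+1$ enter through an injective linear map, so near any point we can solve for them. The vector $\mathbf S$ of all derivatives of order at most $2m$ therefore satisfies
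\begin{equation}\label{ode}
\partial_\mu\mathbf S=M_\mu\mathbf S+J_\mu ,
\end{equation}
where $J_\mu$ is linear in $T$ and its derivatives. The matrices $M_\mu$ and the coefficients in $J_\mu$ are holomorphic wherever $H$ is holomorphic and nondegenerate with $g^{**}\neq0$. It follows that $S$ is analytic if $H$ and $T$ are analytic. Moreover, $S$ continues holomorphically along any complex path along which $H$ and $T$ continue with these properties.

\section{Scalar field in a generic background}

Let the metric depend on $d\geq2$ coordinates $x^i$. The smooth backgrounds $(g,A)$ of Section 2 on a closed coordinate box form an open subset of a Fr\'echet space. A property is \emph{generic} if it holds on a countable intersection of open dense subsets. Such an intersection is dense by Baire's theorem.

Fix a countable dense set of points in the box. Generically, all principal minors of $g^{\mu\nu}$ are nonzero at each of these points. We work in small balls around them, where the minors remain nonzero, and put $H=g^{\mu\nu}p_\mu p_\nu$ and $v^i=g^{i\mu}p_\mu$.

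We study the equation $\dot S\equiv T$ in three cases: $T=0$ with $S$ of any degree $m$, and $T=T_1$ or $T=T_2$ with $m=2$. We may take $S$ real and reduced. The absence of Killing tensors for generic metrics was proved in \cite{km}. We need a conformal and inhomogeneous version in the presence of symmetries, and obtain it by counting Taylor coefficients.

\subsection{Counting Taylor coefficients}

Place one of the chosen points at $x=0$, and denote the homogeneous Taylor term of degree $k$ by a subscript $[k]$. The part of degree $k-1$ of the equation is
\begin{equation}\label{jet}
2g_{[0]}^{\mu\nu}p_\mu\partial_\nu S_{[k]}-w^i\partial_iH_{[k]}-\epsilon\,g_{[0]}^{\mu\nu}p_\mu u^iu^j\partial_i\partial_jA_{\nu[k+1]}\equiv(\text{lower Taylor terms})
\end{equation}
modulo $H_{[0]}$. Here $\epsilon=1$ for $T=T_2$ and $\epsilon=0$ otherwise, while
\begin{equation}\label{w}
w^i=\frac{\partial S_{[0]}}{\partial p_i}+\frac12\tau^{i\nu}p_\nu\quad\text{for } T=T_1,\qquad
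w^i=\frac{\partial S_{[0]}}{\partial p_i}\quad\text{otherwise}.
\end{equation}
Let $k>2m+1$. By (F), $S_{[k]}$ is determined by the other Taylor terms in \eqref{jet}. We now ask whether \eqref{jet} also constrains the new background data $(H_{[k]},A_{[k+1]})$.

Suppose that $g_{[0]}^{\mu\nu}p_\mu\partial_\nu S_{[k]}\equiv(\xi\cdot x)^{k-1}q(p)$, where $\xi\neq0$ is a complex covector. The derivative of $S_{[k]}$ along any constant vector annihilated by $\xi$ vanishes by (F). Thus $S_{[k]}=(\xi\cdot x)^ks(p)$, and
\begin{equation}\label{q}
q(p)=0\quad\text{whenever}\quad H_{[0]}(p)=0=g_{[0]}^{\mu\nu}\xi_\mu p_\nu .
\end{equation}
The homogeneous part of \eqref{jet} is linear with real coefficients. If it is unsolvable for some complex background data, it is therefore also unsolvable for some real data.

For $T=0$ or $T=T_1$, call $(H_{[0]},\tau,S_{[0]})$ \emph{obstructed} if there are complex $\xi_i$ and $p\neq0$ with
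\[
H_{[0]}(p)=0,\qquad \xi_iv^i=0,\qquad \xi_iw^i\neq0 .
\]
In that case take $H_{[k]}=(\xi_ix^i)^kh(p)$, with a quadratic form $h$ that does not vanish at this $p$. By \eqref{q}, the homogeneous part of \eqref{jet} has no solution.

For $T=T_2$, call the data obstructed if $u^I\neq0$ for some $I$. On the hyperplane $v^I=0$ the form $H_{[0]}$ is nondegenerate, so its complex null vectors span this hyperplane. The form $u^I$ is not proportional to $v^I$, since only $v^I$ contains $p_I$. Hence there is a null $p$ with $v^I=0$ and $u^I\neq0$. Take $H_{[k]}=0$ and $A_{\nu[k+1]}=(x^I)^{k+1}e_\nu$, with $g_{[0]}^{\mu\nu}p_\mu e_\nu\neq0$. Again \eqref{q} excludes a solution.

Let $\mathcal J_k$ be the space of Taylor coefficients of $H$ up to degree $k$ and of $A$ up to degree $k+1$. Let $\mathcal I_k$ consist of a point of $\mathcal J_k$, a matrix $\tau$ and $S_{[0]},\dots,S_{[k]}$, such that the initial data are obstructed and the equation holds through degree $k-1$. This is a semialgebraic set. For $k>2m+1$ we have shown that each fibre of $\mathcal I_k\to\mathcal I_{k-1}$ is empty or is an affine space of dimension smaller than $\dim\mathcal J_k-\dim\mathcal J_{k-1}$. The difference $\dim\mathcal I_k-\dim\mathcal J_k$ thus drops by at least one at each step, and eventually becomes negative. The projection of $\mathcal I_k$ is then a semialgebraic subset of $\mathcal J_k$ of lower dimension, so it is nowhere dense.

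The map from backgrounds to $\mathcal J_k$ is continuous and open, and there are only countably many points and degrees $m$. We conclude that, for a generic background, no local solution has obstructed data at any of the chosen points.

For $T=T_2$ this means that there is no solution unless all $\tau^{\alpha I}$ vanish. For $T=0$ or $T=T_1$, we choose $\xi_i=v^j$, $\xi_j=-v^i$ and the other components zero. This shows that, at the chosen points,
\begin{equation}\label{rot}
v^iw^j-v^jw^i\equiv0\qquad\text{for all } i,j .
\end{equation}

\subsection{Conformal Killing tensors}

Let $T=0$. With $\bar g_{ij}$ the inverse of the block $g^{ij}$, we have
\[
H=\bar g_{ij}v^iv^j+\gamma^{\alpha\beta}p_\alpha p_\beta,\qquad \gamma^{\alpha\beta}=g^{\alpha\beta}-g^{\alpha i}\bar g_{ij}g^{j\beta}.
\]
Modulo $H$, the symbol $S$ is uniquely a sum of harmonic polynomials in $v^i$ with coefficients polynomial in $p_\alpha$. Equation \eqref{rot} says that $S$ is invariant under the infinitesimal rotations of $v^i$. For $d\geq2$, an invariant harmonic polynomial has degree zero. Hence $S\equiv s(x,p_\alpha)$ at the chosen points, and by continuity on the whole ball.

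The symbol $\dot s=2g^{\mu\nu}p_\mu\partial_\nu s$ is at most linear in the $p_i$. It is therefore a multiple of $H$ only if it vanishes. This gives
\[
\delta_is=0,\qquad\gamma^{\alpha\beta}p_\alpha\partial_\beta s=0,\qquad\text{where}\quad\delta_i=\partial_i+\bar g_{ij}g^{j\beta}\partial_\beta .
\]
Since $\delta_i$ commutes with $\partial_\beta$, the second equation remains true if $\gamma^{\alpha\beta}$ is replaced by any of its derivatives. Generically these derivatives span all symmetric matrices at each of the chosen points. Then $\partial_\beta s=0$, and consequently $\partial_is=0$.

Thus every conformal Killing tensor is, modulo $H$, a polynomial in the $p_\alpha$ with constant coefficients. The algebra $\cC$ generated by the $\partial_\alpha$ is complete.

\subsection{Necessity of the two conditions}

Suppose that the duality holds to first order on some open set. By \eqref{test1}, $T_1\equiv\dot S$ with $S=\frac12s^{\mu\nu}p_\mu p_\nu$. Now $w^i=(s^{i\nu}+\frac12\tau^{i\nu})p_\nu$ is linear in $p$. For fixed $i\neq j$, equation \eqref{rot} reads $v^iw^j-v^jw^i=cH$ with a number $c$. The subspace $v^i=v^j=0$ has dimension $n-2\geq1$, and $H$ is nondegenerate on it. Hence $c=0$, so $w^i=c'v^i$ and $w^j=c'v^j$ with the same number $c'$. This gives
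\[
s^{ij}+\tfrac12\tau^{ij}=c'g^{ij}=s^{ij}+\tfrac12\tau^{ji},
\]
and therefore $\tau^{ij}=0$.

Suppose that the duality holds to second order. Then \eqref{C1} holds and we can use \eqref{exact}. The elements of $\cC$ commute with $P_1$, so \eqref{test2} and \eqref{test1} give $T_2\equiv\dot S$. We have seen that this forces $\tau^{\alpha I}=0$, which together with \eqref{C1} is \eqref{C2}. Combining this with Result 1, we arrive at the classification.

\begin{result}
Let $n\geq3$ and $d\geq2$. For a generic background $g(x^i)$, $A(x^I)$, for every constant $\tau^{\mu\nu}$, and on every nonempty open set:
\begin{itemize}
\item[(a)] the duality holds to first order if and only if \eqref{C1} holds;
\item[(b)] it holds to second order if and only if \eqref{C1} and \eqref{C2} hold, and then it holds to all orders.
\end{itemize}
\end{result}

\section{Scalar field in the Kerr--Newman background}

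Black holes have hidden symmetries and are not generic, so they need a separate analysis. Consider the exterior $r>r_+$, $0<\vartheta<\pi$ of a Kerr--Newman black hole with mass $M>0$, charge $Q$ and rotation parameter $b\geq0$, where $M^2>b^2+Q^2$. Let $\theta^{\mu\nu}$ be any constant matrix in the Boyer--Lindquist coordinates $(t,r,\vartheta,\varphi)$. We set
\[
\Sigma=r^2+b^2\cos^2\vartheta,\qquad\Delta=r^2-2Mr+b^2+Q^2,\qquad A=-\frac{qQr}{\Sigma}\big(\d t-b\sin^2\vartheta\,\d\varphi\big).
\]
We divide the wave operator by $\sin\vartheta$. The corresponding Hamiltonian is
\begin{equation}\label{HKN}
H=\Sigma\,g^{\mu\nu}p_\mu p_\nu=\frac{K^2}{\Delta}-\Delta p_r^2-\Lambda,
\end{equation}
where
\[
K=(r^2+b^2)p_t+bp_\varphi,\qquad\Lambda=p_\vartheta^2+\Big(bp_t\sin\vartheta+\frac{p_\varphi}{\sin\vartheta}\Big)^2 .
\]
The commutative operator separates \cite{carter} as $P_0=\hat\Lambda-\hat R$, with the commuting parts
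\begin{align*}
\hat R&=\partial_r\Delta\partial_r+\frac{(K+qQr)^2}{\Delta}-\mu^2r^2,\\
\hat\Lambda&=-\frac1{\sin\vartheta}\partial_\vartheta\sin\vartheta\,\partial_\vartheta+\Big(bp_t\sin\vartheta+\frac{p_\varphi}{\sin\vartheta}\Big)^2+\mu^2b^2\cos^2\vartheta .
\end{align*}

\subsection{First order}

Let $\tau^{r\vartheta}\neq0$, and suppose that $P_1\in\cN$ on some open set. We derive a contradiction by continuing the redefinition to the complexified rotation axis.

Since $\dot p_\mu=-\partial_\mu H$, we have $T_1=-\frac12\tau^{\mu\nu}p_\nu\dot p_\mu$. We use $\dot p_t=\dot p_\varphi=0$ and $\dot\vartheta=-2p_\vartheta$ to write
\begin{equation}\label{T1KN}
T_1=\dot S_0-\tfrac12\tau^{r\vartheta}\,\vartheta\,\ddot p_r,\qquad
S_0=\tfrac12\tau^{\alpha i}p_\alpha p_i+\tfrac12\tau^{r\vartheta}\big(p_rp_\vartheta+\vartheta\,\dot p_r\big).
\end{equation}
The symbol $S_0$ is quadratic.

By the equatorial symmetry of the background, we may take a base point with $\vartheta<\pi/2$. Introduce $X=e^{i\varphi}\sin\vartheta$ and $Y=e^{-i\varphi}\sin\vartheta$, and treat them as independent complex coordinates. Then
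\begin{equation}\label{XY}
p_\varphi=i(Xp_X-Yp_Y),\qquad
\Lambda=4p_Xp_Y-(Xp_X+Yp_Y)^2+2bp_tp_\varphi+b^2XYp_t^2 .
\end{equation}
Follow the straight path from the base point to $X=0$ at fixed $t$, $r$ and $Y\neq0$. Along the whole path, including its endpoint, $P_0$ is holomorphic and $H$ is nondegenerate. This is the regularity of the background at the axis. The symbols $p_r$, $\dot p_r$ and $\ddot p_r$ are holomorphic there as well. On the other hand, near the endpoint $\vartheta=\arcsin\sqrt{XY}$ is $X^{1/2}$ times a nonvanishing holomorphic function.

We use the system \eqref{tri} in these coordinates, with $B=P_1$ and $x^*=r$. For $j\geq3$ the term $B^{(j+1)}$ is absent. By Section \ref{s:fin} and descending induction, all $U^{(j)}$ with $j\geq3$ continue holomorphically along the path, including the endpoint. After rescaling, the equation for $j=2$ and \eqref{T1KN} give a quadratic symbol $S$ with
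\begin{equation}\label{branch}
\dot S\equiv\vartheta\,\ddot p_r+T',
\end{equation}
where $T'$ is holomorphic along the whole path.

Near $X=0$, the source in \eqref{ode} is a holomorphic function plus $X^{1/2}$ times a function with at most a pole at $X=0$. The matrix $M_X$ is holomorphic. Integration in $X$ shows that $S$ has the same form as the source. No logarithm appears, because the singular terms have half-integer exponents.

Let $X^{l+1/2}S_*$ be the leading half-integer term of $S$, where $l\in\mathbb Z$ and $S_*\not\equiv0$ is independent of $X$. The leading half-integer term of $\dot S$ is then $(l+\frac12)X^{l-1/2}\dot X S_*$. It does not vanish modulo $H$, because $H$ is irreducible. Comparison with \eqref{branch} gives $l\geq1$. The coefficient of $X^{1/2}$ then shows that, at $X=0$, $\ddot p_r$ is a multiple of $\dot X$ modulo $H$. If $S$ has no half-integer terms, this multiple is zero. In either case
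\begin{equation}\label{axis}
\ddot p_r=0\qquad\text{whenever}\qquad X=\dot X=H=0 .
\end{equation}

At $X=0$ we have $\dot X=-4p_Y$. If $p_Y=0$, then \eqref{XY} gives $p_\varphi=\Lambda=0$. The equation $H=0$ is then solved by $p_t=1$ and $p_r=\Phi(r)$, where $\Phi=(r^2+b^2)/\Delta$. The radial motion preserves this relation, with $\dot r=-2(r^2+b^2)$. Hence
\[
\ddot p_r=4(r^2+b^2)\,\frac{\d}{\d r}\Big((r^2+b^2)\frac{\d\Phi}{\d r}\Big).
\]
This rational function has a pole at $r_+$, so it cannot vanish on an interval. This contradicts \eqref{axis}. The duality therefore fails at first order on every open set if $\theta^{r\vartheta}\neq0$.

\subsection{Spherical photon orbits and conformal Killing tensors}

For the second order we consider redefinitions on the exterior which commute with $\partial_t$ and $\partial_\varphi$. They preserve the frequency and the azimuthal number of a mode. All operators and symbols in the rest of this section have this symmetry, and $p_t,p_\varphi$ play the role of parameters.

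The function $(b+\sqrt\Delta)/r^2$ is positive, increases near $r_+$ and tends to zero at infinity. It thus has a maximum at some $r_c>r_+$. The values
\begin{equation}\label{circ}
r=r_c,\quad\vartheta=\frac\pi2,\quad p_r=p_\vartheta=0,\quad p_t=\frac{b+\sqrt{\Delta}}{r^2},\quad bp_t+p_\varphi=-1
\end{equation}
describe the prograde circular photon orbit. On it $K=\sqrt\Delta$ and $\Lambda=1$. At a double zero of $K^2-\Lambda\Delta$ one finds
\[
\partial_r^2(K^2-\Lambda\Delta)=2\Lambda\Big(\frac{(r-M)^2}{\Delta}-\frac Mr\Big)>0,
\]
since $(r-M)^2>\Delta$ and $r>M$. For $(p_t,p_\varphi)$ near \eqref{circ}, the function $K^2/\Delta$ therefore has a nondegenerate minimum $\Lambda_s(p_t,p_\varphi)$ at a radius $r_s(p_t,p_\varphi)$. We write
\[
K^2/\Delta-\Lambda_s=\Delta\,c(r)^2,
\]
where $c$ is analytic and has a simple zero at $r_s$.

At the momenta \eqref{circ}, the angular potential in $\Lambda$ is $1+(1+2bp_t)(\vartheta-\frac\pi2)^2+\dots$, with a nondegenerate minimum at the equator. If $p_t$ increases at fixed $bp_t+p_\varphi$, then $\Lambda_s$ increases while the minimum of the angular potential stays fixed. So there is an open set of $(p_t,p_\varphi)$, with \eqref{circ} in its closure, for which
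\[
\Gamma=\{r=r_s,\ p_r=0,\ \Lambda=\Lambda_s\}
\]
is a small periodic orbit around the equator. These are spherical photon orbits.

Let $S$ be a conformal Killing tensor. It is analytic by Section \ref{s:fin}. The function $\Psi=\{\Lambda,S\}$ on the null cone near $\Gamma$ has three properties: it is analytic, it is conserved by the flow of $H$, and it has zero mean on each closed orbit of $\Lambda$.

On $\Gamma$ the two flows agree up to sign, so $\Psi$ is constant there and hence zero. On the null cone,
\[
\Lambda-\Lambda_s=\Delta\,(c-p_r)(c+p_r).
\]
The orbits with $p_r=\pm c$ converge to $\Gamma$ in the future or in the past. Thus $\Psi$ vanishes on both of these transversal hypersurfaces, and is divisible by $\Lambda-\Lambda_s$. The quotient has the same three properties. By induction $\Psi$ vanishes to infinite order on $\Gamma$, so $\Psi=0$.

It follows that $S$ is conserved by the radial and the angular flow separately. On an open set both motions have turning points, so on the null cone $S$ is even in $p_r$ and in $p_\vartheta$. Eliminating $p_r^2$ and $p_\vartheta^2$, we can write $S$ modulo $H$ as a polynomial in $p_t,p_\varphi,\Lambda$ with coefficients depending on $r$ and $\vartheta$. Conservation under the two flows makes these coefficients constant. The algebra $\cC$ generated by $\partial_t$, $\partial_\varphi$ and $\hat\Lambda$ is therefore complete.

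\subsection{Second order}

Let $\theta^{r\vartheta}=0$ and $qQ\neq0$, and suppose that the duality holds to second order. We apply \eqref{test2} to the operator \eqref{exact}, divided by $\sin\vartheta$, and obtain
\begin{equation}\label{second}
P_2+[P_1,C]=P_0U+VP_0+B',\qquad C\in\cC,\quad B'\in\cD_2 .
\end{equation}
We may take all operators here to be analytic. Indeed, the parts of the reduced $U$ of order at least two are analytic by \eqref{tri} and Section \ref{s:fin}. The lower parts can be absorbed into $V$ and $B'$, which are then obtained by division by $P_0$.

The operator $C$ may have any order and need not commute with $P_1$. To eliminate it we use contour integrals of formal WKB solutions, a technique that goes back to Dunham \cite{dunham}. Fix an orbit $\Gamma$ close to \eqref{circ}, and let the operators act on modes with momenta $(p_t,p_\varphi)/\varepsilon$. Take a small complex circle around $r_s$, and a small complex loop around the two turning points of $\vartheta$. If $\Gamma$ is close enough to \eqref{circ}, all coefficients in \eqref{second} are holomorphic in a bidisc containing the product of these contours.

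On the contours, the classical momenta $p_r=c(r)$ and $p_\vartheta$ are single valued and nonzero. The equations
\[
\hat Ry=\varepsilon^{-2}\Lambda_s\,y,\qquad\hat\Lambda z=\varepsilon^{-2}\Lambda_s\,z
\]
thus have formal WKB solutions $y_\pm(r)$ and $z_\pm(\vartheta)$. Their logarithmic derivatives are single valued series in $\varepsilon$, starting with $\pm ip_r/\varepsilon$ and $\pm ip_\vartheta/\varepsilon$. Since the Wronskians are constant, the products $y_+y_-$ and $z_+z_-$ are single valued too. We normalise them to start with $1/(\Delta p_r)$ and $1/(p_\vartheta\sin\vartheta)$. For an analytic operator $B$, define the formal series
\begin{equation}
\langle B\rangle=\oint\!\!\oint y_-z_-\;B(y_+z_+)\,\sin\vartheta\,\d r\,\d\vartheta .
\end{equation}
The integrand is single valued, so integration by parts produces no boundary terms. Both products $y_\pm z_\pm$ are annihilated by $P_0$, and they are eigenfunctions of $C$ with the same eigenvalue. Hence
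\[
\langle P_0U\rangle=\langle VP_0\rangle=\langle[P_1,C]\rangle=0,
\]
and \eqref{second} gives $\langle P_2\rangle=\langle B'\rangle=\cO(\varepsilon^{-2})$.

The coefficient of $\varepsilon^{-3}$ in $\langle P_2\rangle$ is a nonzero multiple of $\oint\!\oint T_2\,\d r\,\d\vartheta/(\Delta p_rp_\vartheta)$. Here $T_2$ does not depend on $p_r$ or $p_\vartheta$. We take the residue at the simple zero of $p_r=c(r)$ and shrink the loop onto the real interval between the turning points $\vartheta_\pm$. The result is
\begin{equation}\label{mean}
\int_{\vartheta_-}^{\vartheta_+}T_2\big|_{r=r_s}\,\frac{\d\vartheta}{|p_\vartheta|}=0 .
\end{equation}

It remains to determine the sign of $T_2$, which is a quadratic form in $(u^r,u^\vartheta)$. At the equator $\partial_r\partial_\vartheta A=0$, and
\[
\partial_r^2A=-\frac{2qQ}{r^3}\big(\d t-b\,\d\varphi\big),\qquad
\partial_\vartheta^2A=-\frac{2qQb}{r^3}\big((r^2+b^2)\d\varphi-b\,\d t\big).
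\]
Contracting with $\frac12\partial H/\partial p_\nu$, we find on the orbit \eqref{circ}
\begin{equation}\label{sign}
T_2=-\frac{2qQ}{r_c}\Big(\frac{(u^r)^2}{\sqrt\Delta}+b\,(u^\vartheta)^2\Big).
\end{equation}
For $b>0$ this form is definite, and it stays definite on all nearby orbits $\Gamma$. The quantities $u^i=\tau^{\alpha i}p_\alpha$ are constant along $\Gamma$, so \eqref{mean} forces $u^r=u^\vartheta=0$. This holds for an open set of $(p_t,p_\varphi)$, and therefore $\tau^{\alpha r}=\tau^{\alpha\vartheta}=0$. For $b=0$ the potential depends only on $r$, and $T_2$ is a nonzero multiple of $(u^r)^2$. The same argument gives $\tau^{\alpha r}=0$.

In both cases we have recovered \eqref{C2}. The converse statements follow from Result 1, whose redefinitions commute with $\partial_t$ and $\partial_\varphi$. We can now summarise.

\begin{result}
Let $\theta^{\mu\nu}$ be constant in the Boyer--Lindquist coordinates of a subextremal Kerr--Newman black hole.
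\begin{itemize}
\item[(a)] On any nonempty open subset of the exterior, and with arbitrary redefinitions, the duality holds to first order if and only if $\theta^{r\vartheta}=0$. If $qQ=0$, it then holds to all orders.
\item[(b)] Let $qQ\neq0$. On the exterior, with stationary and axisymmetric redefinitions, the duality holds to second order if and only if
\begin{align*}
&\theta^{r\vartheta}=\theta^{tr}=\theta^{\varphi r}=0 &&\text{for } b=0,\\
&\theta^{r\vartheta}=\theta^{tr}=\theta^{\varphi r}=\theta^{t\vartheta}=\theta^{\varphi\vartheta}=0 &&\text{for } b>0 .
\end{align*}
In these cases it holds to all orders.
\end{itemize}
\end{result}

\section{Comments on more general noncommutative deformations}

The word ``generic'' cannot be dropped from Result 2. On the Kerr--Newman background, consider the twist generated by the commuting vector fields $h_1(r)\partial_t$ and $h_2(r)\partial_\varphi$, with nonvanishing and nonconstant $h_1,h_2$. No nonzero constant combination of them is Killing. In terms of their momenta $\pi_1=h_1p_t$ and $\pi_2=h_2p_\varphi$, the symbol \eqref{T1} is
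\[
T_1=\tfrac12\big(\pi_1\dot\pi_2-\pi_2\dot\pi_1\big)=\Big\{H,\ \tfrac12\,p_tp_\varphi\int\big(h_1h_2'-h_2h_1'\big)\,\d r\Big\}.
\]
A commutator of $P_0$ with a second order operator therefore cancels the third order part of $P_1$, and the duality holds at first order. We have not classified all such exceptional twists. We also leave open whether the symmetry assumption in Result 3(b) can be removed.

Locality of the redefinition is essential for the negative results. If maps built from Green's operators are allowed, formally deformed free fields can be related to undeformed ones much more generally \cite{thesis}, but such maps do not define an effective metric.

Finally, our statements concern free fields and formal power series in $a$. At finite $a$, the operator \eqref{W} translates a mode with momenta $p_\alpha$ by $\frac12\theta^{\alpha i}p_\alpha$, so boundary conditions have to be translated with it. In an interacting theory, $W$ would in general also change the vertices.

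\end{document}
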